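\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\newtheorem{open}{Open Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\epsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\nxt}{next}

\title{The query complexity of testing convexity\\ over arbitrary finite domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many queries does it take to test whether a function on a known set of $N$ points in $\R^d$ is convex? We show that the worst-case exponent of $N$ tends to $1/2$ as the dimension grows, and that the plane is exponentially easier.
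\begin{enumerate}
\item There are domains in $\R^6$ on which every tester needs $N^{\Omega(1)}$ queries. For every $\delta>0$, there are domains of fixed dimension on which it needs $N^{1/2-\delta}$ queries. Both bounds hold for adaptive testers with two-sided error, at distance $\eps=1/300$.
\item On every domain in $\R^d$, convexity can be tested with $O(d^2\sqrt N\log N/\eps)$ queries and one-sided error.
\item On every domain in $\R^2$, it can be tested with $\tilde O(\log^3N/\eps^3)$ queries and one-sided error. The special case of the square grid answers a question of Belovs, Blais and Bommireddi.
\end{enumerate}
\end{abstract}

\section{Introduction}

Fix a set $X\subset\R^d$ of $N$ points. We call $f\colon X\to\R$ \emph{convex} if it is the restriction of a convex function on $\R^d$, and \emph{$\eps$-far from convex} if it differs from each convex function in at least $\eps N$ points. An \emph{$\eps$-tester} knows $X$ and queries values of $f$. With probability at least $2/3$, it must accept if $f$ is convex and reject if $f$ is $\eps$-far from convex. It has \emph{one-sided error} if it never rejects a convex function. Testers may be adaptive, and only their queries are counted.

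Belovs, Blais and Bommireddi~\cite{BBB} set the goal of understanding how the cost of testing depends on $X$. They settled the line, where the cost is $\Theta(\log(\eps N)/\eps)$, completing the work of~\cite{PRR,BRY,Ben}. Beyond the line, they proved polynomial lower bounds for non-adaptive testers. They also showed that such bounds can collapse under adaptivity: on the stripe $[3]\times[n]$, the cost drops from $\Omega(\sqrt n)$ to $O(\log^2n)$. This leaves the possibility that adaptive testers need only polylogarithmically many queries on every domain of fixed dimension. We show that this is true in the plane and false in general.

Let $Q_d(N,\eps)$ be the least $q$ such that every set of at most $N$ points in $\R^d$ has a $q$-query $\eps$-tester.

\subsection{Testing convexity in higher dimensions}

Our main result is a polynomial lower bound. To our knowledge, the best earlier lower bound for adaptive testers on any domain of fixed dimension was $\Omega(\log N)$~\cite{BBB}.

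\begin{thm}\label{thm:lower}
Let $\eps\le 1/300$.
\begin{enumerate}
\item For all sufficiently large $N$, we have $Q_6(N,\eps)\ge N^{1/400}$.
\item For every integer $t\ge1$, there is a dimension $d=t^{O(t)}$ such that $Q_d(N,\eps)\ge N^{1/2-38/t}$ for all sufficiently large $N$.
\end{enumerate}
\end{thm}

A violation of convexity may involve $d+2$ points, so plain random sampling gives only the upper bound $O_{d,\eps}(N^{1-1/(d+2)})$. Adaptivity removes the dimension from the exponent.

\begin{thm}\label{thm:upper}
Every set of $N$ points in $\R^d$ has an $\eps$-tester with one-sided error that makes $O(d^2\sqrt N\log N/\eps)$ queries.
\end{thm}

Together, the two theorems determine the limiting exponent. For fixed $\eps\le1/300$ and large fixed $d$,
\[
N^{1/2-O(\log\log d/\log d)}\ \le\ Q_d(N,\eps)\ \le\ N^{1/2+o(1)}\qquad(N\to\infty).
\]

\subsection{Testing convexity over planar domains}

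Parnas, Ron and Rubinfeld~\cite{PRR} asked about testing convexity in two dimensions. For the grid $[n]^2$, Ben-Eliezer~\cite{Ben} gave a tester with $O(n)$ queries, which is optimal among non-adaptive testers~\cite{BBB}. Open Problem~1 of~\cite{BBB} asks whether $\operatorname{polylog}(n)$ adaptive queries suffice. They do, and no grid structure is needed.

\begin{thm}\label{thm:plane}
Every set of $N$ points in $\R^2$ has an $\eps$-tester with one-sided error that makes $O(L^3\log^2L)$ queries, where $L=(\log N)/\eps$.
\end{thm}

\subsection{Related work and techniques}

The closest analogue of our problem is testing monotonicity over an arbitrary poset. Fischer et al.~\cite{FLN} gave an $O(\sqrt{N/\eps})$ tester, and Yoshida~\cite{Yos} proved an $N^{1/2-\delta}$ lower bound for real-valued functions against \emph{non-adaptive} testers. As in those papers, our positive and negative inputs differ only in how bits are correlated across a hidden matching. The main work here is to keep the matching hidden from an adaptive tester.

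Tangents to spheres are a classical source of such matchings, going back to Behrend~\cite{Beh}. Alon, Moitra and Sudakov~\cite{AMS} combined this geometry with concentration of measure. Parabolas and number fields were recently used to construct induced point--line matchings~\cite{HPVZ,Poh}, and number fields of growing degree underlie the counterexample to the unit distance conjecture~\cite{OAI}. We use random polynomials in the spirit of Bukh~\cite{Buk}.

Our testers build on Clarkson's linear programming algorithm~\cite{Cla} and on the conflict lists of Clarkson and Shor~\cite{CS}. Lemma~\ref{lem:envelope} plays the role of a container lemma~\cite{KW}.

Other work on testing convexity treats functions on the line with few distinct slopes~\cite{LNV}, convex sets~\cite{BBH,CDN}, and convex position of unknown point sets~\cite{CSZ}.

\subsection{Discussion and open problems}

Our hard domains are not grids, so Theorem~\ref{thm:lower} does not address the question in~\cite{BBB} about the dependence on $d$ over $[n]^d$. For general domains, two questions remain.

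\begin{open}
Is $Q_d(N,\eps)$ polylogarithmic in $N$ for $d=3$, $4$ or $5$?
\end{open}

\begin{open}
Is there a single dimension $d$ in which $Q_d(N,\eps)=N^{1/2-o(1)}$ for constant $\eps$?
\end{open}

\subsection{Organization}

Section~\ref{sec:basic} collects the facts used by both testers. Theorem~\ref{thm:upper} is proved in Section~\ref{sec:upper}, and Theorem~\ref{thm:plane} in Section~\ref{sec:plane}. Section~\ref{sec:lower} proves Theorem~\ref{thm:lower} and can be read independently of the two algorithmic sections.

\section{Basic facts about convexity}\label{sec:basic}

We write $[n]=\{0,\dots,n-1\}$. A \emph{support} of $f$ at $c\in X$ is an affine function $\xi$ with $\xi(c)=f(c)$ and $\xi\le f$ on $X$. A \emph{violation} consists of a \emph{centre} $c\in X$ and at most $d+1$ \emph{vertices} $v_i\in X$, such that $c=\sum_i\lambda_iv_i$ is a convex combination and $f(c)>\sum_i\lambda_if(v_i)$. The following are equivalent (see~\cite[Section 2]{BBB}): $f$ is convex; $f$ has a support at every point; $f$ has no violation.

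A point $z$ \emph{violates} an affine function $\xi$ if $\xi(z)>f(z)$. If $c$ is the centre of a violation and $\xi(c)=f(c)$, then one of the vertices violates $\xi$.

\begin{lem}\label{lem:centres}
Suppose that $f$ is $\eps$-far from convex and $W\subseteq X$ has at most $\eps N/2$ points. Then at least $\eps N/2$ points are centres of violations contained in $X\setminus W$.
\end{lem}

\begin{proof}
After deleting $W$ and these centres, no violation remains. So $f$ agrees with a convex function on all other points.
\end{proof}

Let $S\subseteq X$ affinely span $\R^d$. The values of $f$ on $S$ determine the pointed polyhedral cone
\[
\cC(S)=\{(\xi,\alpha): \xi\text{ affine},\ \alpha\ge0,\ \xi(s)\le\alpha f(s)\text{ for all }s\in S\}
\]
of dimension $d+2$. It has at most $(N+1)^{d+1}$ extreme rays. We regard an extreme ray $\rho=(\xi,\alpha)$ as a function from $X$ to $[-\infty,\infty]$. If $\alpha>0$, then $\rho(z)=\xi(z)/\alpha$. If $\alpha=0$, then $\rho(z)=+\infty$ when $\xi(z)>0$, and $\rho(z)=-\infty$ otherwise. We say that $z$ \emph{violates} $\rho$ if $\rho(z)>f(z)$, or equivalently if $\xi(z)>\alpha f(z)$.

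\begin{lem}\label{lem:rays}
If $(\xi,1)$ is a non-negative combination of extreme rays $\rho_1,\dots,\rho_j$, then $\xi(z)\le\max_i\rho_i(z)$ for all $z\in X$.
\end{lem}

\begin{proof}
Write $\rho_i=(\xi_i,\alpha_i)$. Some $\alpha_i$ is positive, so the maximum $y$ is not $-\infty$. If $y$ is finite, then $\xi_i(z)\le\alpha_iy$ for every $i$. Now take the combination of these inequalities.
\end{proof}

\begin{lem}\label{lem:net}
Let $S$ contain $r\ge2$ independent uniform samples from a set $Y\subseteq X$. With probability at least $1-1/r$, every extreme ray of $\cC(S)$ is violated by at most $O(d|Y|\log r/r)$ points of $Y$.
\end{lem}

\begin{proof}
The $\eps$-net theorem~\cite{HW,BEHW} says that, for a set system of VC-dimension $v$ on $Y$, with probability at least $1-1/r$ every set missed by the sample has size $O(v|Y|\log r/r)$. The sets $\{z:\xi(z)>\alpha f(z)\}$ form a system of VC-dimension at most $d+2$, and those with $(\xi,\alpha)\in\cC(S)$ miss the sample.
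\end{proof}

\section{Algorithm for testing convexity over arbitrary domains}\label{sec:upper}

In this section, we prove Theorem~\ref{thm:upper}. From a sample of $f$, the tester builds a function $g$ that lies below $f$ at most points. An affine function consistent with the sample will exceed $g$ at only few points. These can all be queried, and they include every violator at which $g\le f$.

\begin{lem}\label{lem:envelope}
Let $\mathcal G$ be a finite family of functions $X\to[-\infty,\infty]$, and let $\tau\ge0$ be an integer. There is a pointwise maximum $g$ of at most $\tau(1+\log_2|\mathcal G|)$ members of $\mathcal G$ such that each member of $\mathcal G$ exceeds $g$ at no more than $2N/(\tau+1)$ points.
\end{lem}

\begin{proof}
Draw $\tau+1$ members independently and uniformly. By symmetry, at a given point the last one strictly exceeds all the others with probability at most $1/(\tau+1)$. Hence the first $\tau$ can be fixed so that at least half of the members exceed their maximum at no more than $2N/(\tau+1)$ points. Discard those members and repeat with the rest.
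\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We may assume that $X$ affinely spans $\R^d$. Let $r=\lceil d^2\sqrt N\log N/\eps\rceil$; if $r\ge N$, query everything. Let $\tau=\lfloor c_0\sqrt N/\log N\rfloor$ for a small constant $c_0>0$. The tester works as follows.
\begin{enumerate}
\item Query a set $S$ consisting of $r$ uniform samples and an affine basis of $X$. Apply Lemma~\ref{lem:envelope} to the extreme rays of $\cC(S)$ to obtain $g$.
\item Query $\lceil6/\eps\rceil$ uniform points $c\in X$. For each of them, perform $d+2$ rounds of the following steps.
\begin{enumerate}
\item Choose an affine $\xi$ with $\xi(c)=f(c)$ that no queried point violates. Reject if there is none.
\item Query all $z$ with $\xi(z)>g(z)$.
\end{enumerate}
\item Accept.
\end{enumerate}
A convex function has a support at $c$, so it is never rejected.

In each round, $(\xi,1)\in\cC(S)$ is a non-negative combination of at most $d+2$ extreme rays. By Lemmas~\ref{lem:rays} and~\ref{lem:envelope}, the round makes at most $2(d+2)N/(\tau+1)=O(d\sqrt N\log N)$ queries. This gives the claimed complexity.

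Suppose that $f$ is $\eps$-far from convex, and let $W=\{z:g(z)>f(z)\}$. The function $g$ is a maximum of $O(\tau d\log N)$ rays. By Lemma~\ref{lem:net}, with probability at least $1-1/r\ge0.9$ we have
\[
|W|\le O(\tau d\log N)\cdot O(dN\log N/r)\le\eps N/2.
\]
In that case, by Lemma~\ref{lem:centres}, with probability at least $0.95$ some sampled $c$ is the centre of a violation in $X\setminus W$. In each round for this $c$ that does not reject, some vertex $v$ of the violation satisfies $\xi(v)>f(v)\ge g(v)$. This vertex has not been queried before, and it is queried now. There are at most $d+1$ vertices, so some round rejects.
\end{proof}

\section{Algorithm for testing convexity over planar domains}\label{sec:plane}

In this section, we prove Theorem~\ref{thm:plane}. For $d=2$, the cone $\cC(S)$ is a cone over a 3-polytope, whose graph is planar. A separator in this graph lets us look for violators by binary search.

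\begin{fact}[Lipton and Tarjan~\cite{LT}]\label{fact:LT}
The vertices of a planar graph with $v$ vertices and non-negative vertex weights can be partitioned into sets $A,B,C$ so that no edge joins $A$ to $B$, each of $A$ and $B$ carries at most $2/3$ of the total weight, and $|C|\le\sqrt{8v}$.
\end{fact}

We assume that $X$ contains three non-collinear points, and fix such a triple $S_0$. (If $X$ is collinear, add a point off the line with value $0$. It takes part in no violation.) Let $r=\lceil c_1(L\log L)^2\rceil$ for a large constant $c_1$.

\subsection{The search tree}

We define a random binary tree whose nodes are subsets of $X$, with root $X$. A node $Y$ with $|Y|\le r$ is a leaf, and we put $S_Y=Y$. For any other node, let $S_Y$ consist of $S_0$ and $r$ uniform samples from $Y$.

The cone $\cC(S_Y)$ is a cone over a 3-polytope with at most $r+4$ facets. This polytope has $O(r)$ vertices, which we identify with the extreme rays. Triangulate its facets by diagonals to obtain a planar graph. For $z\in Y$, let the \emph{home} of $z$ be a vertex $\rho$ that maximises $\rho(z)$. The home is found without querying $z$. If $z$ violates any vertex, then it violates its home.

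Weight each vertex by the number of points whose home it is, and take $A,B,C$ from Fact~\ref{fact:LT}. The two children of $Y$ are the set of points with home in $A$ and the set of points with home in $B$. Let $W_Y$ be the set of points of $Y$ that violate a vertex in $C$.

\begin{lem}\label{lem:route}
Let $Y$ be an inner node, and let $\xi$ be an affine function that no point of $S_Y$ violates. From $\xi$ and the values of $f$ on $S_Y$, one can find a child $\nxt(Y,\xi)$ that contains every point of $Y\setminus W_Y$ violating $\xi$.
\end{lem}

\begin{proof}
Add a non-negative constant to $\xi$ so that it equals $f$ at some point of $S_Y$ and is still violated by none. This can only create new violators. Now $(\xi,1)$ is on the boundary of the cone, so it is a non-negative combination of the vertices of one triangle of the triangulation. This triangle cannot meet both $A$ and $B$. Suppose that it misses $B$, and choose the child corresponding to $A$. The other case is symmetric.

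Let $z\in Y\setminus W_Y$ violate $\xi$. The vertices violated by $z$ are those at which a certain linear functional is positive, so they induce a connected subgraph. This subgraph avoids $C$, and by Lemma~\ref{lem:rays} it meets the triangle. Hence it lies in $A$. It contains the home of $z$, so $z$ belongs to the chosen child.
\end{proof}

The tree has $D=O(\log N)$ levels, and the nodes of each level are disjoint. By Lemma~\ref{lem:net}, conditioned on $Y$, the expected size of $W_Y$ is at most
\[
|Y|/r+O(\sqrt r)\cdot O(|Y|\log r/r)=O(|Y|\log r/\sqrt r).
\]
So $W=\bigcup_YW_Y$ has expected size $O(DN\log r/\sqrt r)\le\eps N/20$.

\subsection{The algorithm}

The tester uncovers only a small part of the tree. To \emph{open} a node $Y$ is to query $S_Y$, which determines the children of $Y$.

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Query $\lceil6/\eps\rceil$ uniform points $c\in X$. For each of them, perform $3D+1$ rounds of the following steps, and accept if no round rejects.
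\begin{enumerate}
\item Choose an affine $\xi$ with $\xi(c)=f(c)$ that no queried point violates. Reject if there is none.
\item Starting at the root, move from $Y$ to $\nxt(Y,\xi)$ as long as $Y$ is an open inner node. Open the node reached, unless it is already open.
\end{enumerate}
The tester makes $O(Dr/\eps)=O(L^3\log^2L)$ queries and never rejects a convex function.

Suppose that $f$ is $\eps$-far from convex. With probability at least $0.9$, we have $|W|\le\eps N/2$. Then, with probability at least $0.95$, some sampled $c$ is the centre of a violation in $X\setminus W$. In each round for this $c$ that does not reject, some vertex $v$ of the violation violates $\xi$. By Lemma~\ref{lem:route}, the walk stays in nodes that contain $v$. It cannot end at an open leaf, because $v$ has not been queried. So it opens a new node containing $v$. At most $3D$ nodes contain a vertex of the violation, and therefore some round rejects.
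\end{proof}

\section{Lower bound for testing convexity in fixed dimension}\label{sec:lower}

\subsection{Overview of the proof}

A few points of the domain can force a convex function to have a prescribed support. They can thereby assert that the function is high on a large algebraic set $H$. In our negative inputs, a constant fraction of these assertions are false, each at a single point of its own. The tester can read $H$, and we must keep it from finding the exceptional point. There are three ingredients.

First, almost all points of a high-dimensional box lie in a thin spherical shell around a random centre $a$. The hyperplane through such a point $z$ and orthogonal to $z-a$ meets the shell only close to $z$. After a colouring removes the neighbours of $z$, we get a large set whose only point in the shell is $z$. We make the function high outside the shell.

Second, an inner product in dimension $kn$ is one coefficient of a sum of $k$ products in the ring $\Z[2^{1/n}]\subset\R$. This lets us describe the hyperplanes using a fixed number of real variables.

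Third, a tester could locate $a$, and hence $z$, by probing the shell away from the hyperplane. To prevent this, we place many independent copies of the construction on the graphs of random polynomials. The set $H$ reveals its polynomial only on the hyperplane, so a tester that leaves $H$ almost surely leaves the copy as well.

\subsection{Reduction from a covering problem}

Let $U$ be a finite set, and let $\cH$ be a family of subsets of $U$ that includes $\emptyset$. An input to the \emph{covering problem} is a function $b\colon U\to\{0,1\}$ together with a list of $|U|$ sets $H_j\in\cH$. A \emph{point query} returns one value $b(x)$, and a \emph{set query} returns one set $H_j$. The input is \emph{positive} if $b=1$ on every $H_j$. It is \emph{negative} if there are at least $|U|/15$ pairs $(j,x)$ with $x\in H_j$ and $b(x)=0$, no two of which share $j$ or $x$.

\begin{defn}
A \emph{realisation} of $\cH$ in $\R^e$ with multiplicity $T\le e$ consists of a finite set $Y\subset\R^e$, a $T$-to-one map $\pr$ from $Y$ onto $U$, and a function $\Phi\colon Y\to\R$, with the following property. Whenever $A\subseteq Y$ is a singleton or has the form $\pr^{-1}(H)$ with $H\in\cH$, there is an affine function $\xi_A$ with $\xi_A=\Phi$ on $A$ and $\xi_A<\Phi$ on $Y\setminus A$.
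\end{defn}

\begin{lem}\label{lem:reduction}
Given such a realisation, there is a set $X\subset\R^{e+2}$ of $(T+4e)|U|$ points with the following property. Any tester for convexity on $X$ with $\eps\le T/(15(T+4e))$ yields an algorithm that distinguishes positive from negative inputs with the same number of queries.
\end{lem}

\begin{proof}
By Gale's lemma~\cite{Gal}, there are $3e$ points on the unit sphere of $\R^{e+1}$ such that every open hemisphere contains at least $e$ of them. If fewer than $e$ are deleted, the origin is still interior to the convex hull of the others. Add $e$ points sufficiently close to the origin, and translate. We obtain a set $G\subset\R^e\times[1,\infty)$ of $4e$ points such that, after deleting fewer than $e$ of them, some remaining point is interior to the convex hull of the remaining points.

Choose distinct unit vectors $\gamma_j\in\R^2$, one for each index of the list. The domain $X$ consists of the \emph{spine} $Y\times\{0\}$ and the \emph{pages} $\{(p,s\gamma_j):(p,s)\in G\}$. Let $\kappa>0$ be smaller than all the gaps $\Phi(p)-\xi_A(p)$ with $p\in Y\setminus A$. Let $\Lambda$ be a sufficiently large number, independent of the input. Write $\xi_j=\xi_{\pr^{-1}(H_j)}$ and define
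\[
f(p,0)=\Phi(p)+\kappa\,b(\pr p),\qquad f(p,s\gamma_j)=\xi_j(p)+\kappa+\Lambda s.
\]
Each value of $f$ is computed with one query to the input.

Suppose that the input is positive. At a spine point $(p_0,0)$, consider the affine function $(p,v)\mapsto\xi_{\{p_0\}}(p)+\kappa b(\pr p_0)$. At a point of page $j$, consider $(p,v)\mapsto\xi_j(p)+\kappa+\Lambda\ip{\gamma_j,v}$. Each agrees with $f$ at its point, and the second agrees with $f$ on all of page $j$. Both are at most $f$ on the spine, by the choice of $\kappa$ and because $b=1$ on $H_j$. Both are at most $f$ on the remaining pages, because $\Lambda$ is large. So they are supports, and $f$ is convex.

Suppose that the input is negative. Let $g$ be convex, and let $(j,x)$ be one of the pairs. Assume that $g$ differs from $f$ at fewer than $e$ points of page $j$. Among the points of that page where they agree, one is interior to their convex hull within the flat $\R^e\times\R\gamma_j$. A support of $g$ at that point must equal $\xi_j(p)+\kappa+\Lambda s$ on the whole flat. Hence $g(p,0)\ge\Phi(p)+\kappa>f(p,0)$ for all $T$ points $p\in\pr^{-1}(x)$. Either way, the pair accounts for at least $T$ disagreements. So $f$ and $g$ differ in at least $T|U|/15$ points.
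\end{proof}

\subsection{Preliminaries}

Fix an integer $t\ge1$, and let $R$ be a large integer. Asymptotic notation refers to $R\to\infty$, with constants depending on $t$. Put
\[
k=t^2,\qquad n=R^8,\qquad m=kn,\qquad M=R^m.
\]
We will use repeatedly that $2^{O(n)}=R^{o(n)}$.

\medskip\noindent\textsc{The ring.}
Let $\theta=2^{1/n}$ and $\cO=\Z[\theta]\subset\R$. Using the basis $1,\theta,\dots,\theta^{n-1}$, identify $\cO$ with $\Z^n$ and $\cO^k$ with $\Z^m$. In these coordinates, $\|\cdot\|$ is the maximum norm, $|\cdot|$ is the Euclidean norm, and $\ip{\cdot,\cdot}$ is the inner product. For $u,v\in\cO$ we have $\|uv\|\le2n\|u\|\|v\|$.

Let $\tp(u)$ be the coefficient of $\theta^{n-1}$ in $u$, and let $\bar u$ be $u$ with its coordinates reversed. For $\nu,y\in\cO^k$, define $\nu*y=\sum_{i=1}^k\bar\nu_iy_i$. This is $\cO$-linear in $y$, and
\begin{equation}\label{eq:top}
\tp(\nu*y)=\ip{\nu,y}.
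\end{equation}

\medskip\noindent\textsc{The shell.}
Let $\mathrm{Lap}(B)$ be the distribution on $\Z$ that gives $s$ probability proportional to $2^{-|s|/B}$. Changing $s$ by at most $B$ changes its probability by a factor of at most $2$. A \emph{random centre} is a vector $a\in\Z^m$ with independent $\mathrm{Lap}(R)$ coordinates.

For a random centre $a$ and an independent uniform $y\in[R]^m$, the variable $|y-a|^2$ has mean $\mu=O(R^2m)$ and variance $O(R^4m)=O(R^{12})$. Define
\[
\cN=\{\nu\in\Z^m:\ \mu-R^7\le|\nu|^2\le\mu+R^7\}.
\]
By Chebyshev's inequality, $y-a\in\cN$ with probability $1-o(1)$. Each value of $y-a$ has probability at most $1/M$, so $|\cN|\ge M/2$. Also, $\cN$ lies in a ball of radius $O(R\sqrt m)=O(R^5)$. Therefore
\begin{equation}\label{eq:N}
|\cN|\le2^{O(n)}M,\qquad\text{and}\qquad\|\nu*y\|\le R^{15}\quad\text{for }\nu\in\cN,\ y\in[R]^m.
\end{equation}

\medskip\noindent\textsc{The colouring.}
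Call $u\in\Z^m$ \emph{short} if $|u|^2\le2R^7$. A short vector is a sum of at most $2R^7$ signed unit vectors, so there are at most $(2m+1)^{2R^7}\le2^n$ of them. Take a prime $K$ between $2^n$ and $2^{n+1}$. A uniformly random homomorphism $\Z^m\to\Z/K\Z$ vanishes on a given non-zero short vector with probability $1/K$. So we can fix a homomorphism $\chi$ that vanishes on none of them. We regard its values as integers in $[K]$.

\medskip\noindent\textsc{Sites, labels and flats.}
The sets of \emph{sites} and \emph{labels} are
\begin{align*}
\Omega&=\{(y,h)\in\cO^k\times\cO:\ y\in[R]^m,\ h\in[R^{15}]^n,\ \tp(h)=0\},\\
\cL&=\{(\nu,o)\in\cN\times\cO:\ \|o\|\le2R^{15},\ \tp(o)=0\}.
\end{align*}
By~\eqref{eq:N}, $|\cL|\le2^{O(n)}|\Omega|$. For a centre $a$ and a label $\ell=(\nu,o)$, define the \emph{flat}
\[
L(a,\ell)=\{(y,h)\in\Omega:\ h=\nu*y+o-\ip{\nu,a+\nu}\,\theta^{n-1}\}.
\]
A site $\omega=(y,h)$ is \emph{in the shell of $a$} if $y-a\in\cN$. It then has a label $\ell_a(\omega)=(\nu,o)$, where $\nu=y-a$, and $o$ is $h-\nu*y$ with its top coefficient set to zero. By~\eqref{eq:top} and~\eqref{eq:N}, this label belongs to $\cL$, and $\omega\in L(a,\ell_a(\omega))$. Distinct sites in the shell of $a$ have distinct labels.

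\begin{lem}\label{lem:tangent}
Let $\ell=(\nu,o)$, and let $\omega=(y,h)\in L(a,\ell)$ be in the shell of $a$. Then $y-a-\nu$ is short. If moreover $\chi(y)=\chi(a+\nu)$, then $\ell_a(\omega)=\ell$.
\end{lem}

\begin{proof}
Put $u=y-a-\nu$. Taking top coefficients in the equation of the flat gives $\ip{\nu,u}=0$. Hence $|u|^2=|y-a|^2-|\nu|^2\le2R^7$. If $\chi(u)=0$, then $u=0$, and the equation of the flat gives $\ell_a(\omega)=\ell$.
\end{proof}

\subsection{Constructions}

Let
\[
F=[R^{k+135t}]^n\subset\cO,\qquad U=\Omega\times F,\qquad J=\lfloor|F|/4\rfloor.
\]
Then $|U|\le R^{(2t^2+150t)n}$.

A \emph{random polynomial} $\phi$ has $k+1$ variables, total degree at most $t$, and coefficients in $\cO$. To draw it, choose each of the $O(n)$ integer coordinates of its coefficients independently from $\mathrm{Lap}(R^{k+101t})$. Then add an independent uniform element of $F$ to the constant term. We need three properties.
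\begin{enumerate}
\item[(P1)] $\Pr[\phi(\omega)=w]\le1/|F|$ for every site $\omega$ and every $w$.
\item[(P2)] $\Pr[\phi(\omega)\in F]=1-o(1)$, uniformly over sites $\omega$.
\item[(P3)] Changing each coefficient by an element of norm at most $R^{k+101t}$ changes the probability of a polynomial by a factor of at most $2^{O(n)}$.
\end{enumerate}
The uniform term gives (P1). Property (P3) holds before the uniform term is added, and it survives averaging over that term. For (P2), note that with probability $1-o(1)$ all the $\mathrm{Lap}$ variables are at most $R^{k+101t+1}$ in absolute value. Their contribution to $\phi(\omega)$ then has norm $O((2nR^{15})^tR^{k+101t+1})=O(R^{k+124t+1})$. Adding this to a uniform element of $F$ leaves $F$ with probability $O(nR^{1-11t})=o(1)$.

Draw $J$ independent \emph{cells} $(a_i,\phi_i)$, each consisting of a random centre and an independent random polynomial. The \emph{graph} of cell $i$ is $\{(\omega,w)\in U:w=\phi_i(\omega)\}$. For $\ell=(\nu,o)$, let
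\begin{equation}\label{eq:H}
H(i,\ell)=\{(\omega,w)\in U:\ \omega=(y,h)\in L(a_i,\ell),\ \chi(y)=\chi(a_i+\nu),\ w=\phi_i(\omega)\}.
\end{equation}
The family $\cH$ consists of $\emptyset$ and all the sets that can arise in this way.

For a centre $a$, define a distribution $\pi_a$ on labels as follows. Draw a uniform site $\omega$ and toss a fair coin. If the coin shows heads and $\omega$ is in the shell of $a$, output $\ell_a(\omega)$. Otherwise output a uniform label. For every $a$, $\ell$ and $\nu_0$,
\begin{equation}\label{eq:pi}
\frac1{2|\cL|}\le\pi_a(\ell)\le\frac1{|\Omega|}+\frac1{|\cL|}\le\frac{2^{O(n)}}{|\cL|},
\qquad
\Pr_{(\nu,o)\sim\pi_a}[\nu=\nu_0]\le\frac1M+\frac1{|\cN|}\le\frac3M.
\end{equation}
Independently for each index $j$ of the list, draw a uniform cell $i_j$ and then a label $\ell_j\sim\pi_{a_{i_j}}$.

Finally, take bits $\beta_{i,\ell}$ and $\beta'_{i,\ell}$ for all cells $i$ and labels $\ell$. Cell $i$ \emph{covers} a point $(\omega,w)$ of its graph if $\omega$ is outside the shell of $a_i$, or if $\omega$ is in that shell and $\beta'_{i,\ell_{a_i}(\omega)}=1$. It covers no other points. The input to the covering problem is
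\[
b(x)=\begin{cases}1&\text{if some cell covers }x,\\0&\text{otherwise,}\end{cases}
\qquad
H_j=\begin{cases}H(i_j,\ell_j)&\text{if }\beta_{i_j,\ell_j}=1,\\\emptyset&\text{otherwise.}\end{cases}
\]

\begin{defn}
In each of the three distributions $\cD_Y$, $\cD_N$ and $\cD_0$, the bits $\beta$ are uniform and independent. In $\cD_Y$ we set $\beta'=\beta$. In $\cD_N$ we set $\beta'=1-\beta$. In $\cD_0$ the bits $\beta'$ are drawn uniformly and independently of everything else.
\end{defn}

\begin{clm}\label{clm:yes}
Every input drawn from $\cD_Y$ is positive.
\end{clm}

\begin{proof}
Let $\beta_{i,\ell}=1$ and $(\omega,w)\in H(i,\ell)$. If $\omega$ is outside the shell of $a_i$, then cell $i$ covers the point. Otherwise $\ell_{a_i}(\omega)=\ell$ by Lemma~\ref{lem:tangent}, and cell $i$ covers the point because $\beta'_{i,\ell}=1$.
\end{proof}

\begin{clm}\label{clm:no}
An input drawn from $\cD_N$ is negative with probability $1-o(1)$.
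\end{clm}

\begin{proof}
Call a pair $(i,\omega)$ \emph{good} if $\omega$ is in the shell of $a_i$, the point $x=(\omega,\phi_i(\omega))$ is in $U$, and the following hold for $\ell=\ell_{a_i}(\omega)$:
\begin{enumerate}
\item[(a)] $\beta_{i,\ell}=1$;
\item[(b)] $x$ lies on the graph of no other cell;
\item[(c)] $(i_j,\ell_j)=(i,\ell)$ for some $j$.
\end{enumerate}
For a good pair, $x\in H_j$ and $b(x)=0$. Different good pairs give different points $x$ and different indices $j$.

For a uniform site $\omega$, the first two conditions hold with probability $1-o(1)$. Given such $\omega$ and $(a_i,\phi_i)$, the events (a), (b) and (c) are independent. Event (a) has probability $1/2$, and (b) has probability at least $3/4$ by (P1). Each of the $|U|\ge4J|\Omega|$ indices chooses $(i,\ell)$ with probability at least $1/(2J|\Omega|)$, so (c) has probability at least $1-\exp(-2)$. The product exceeds $0.32$. Hence the expected number of good pairs is at least $(0.08-o(1))|U|$.

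This number is a function of independent data: each cell with its bits, and the random choices made for each index $j$. Resampling a cell changes it by $O(|\Omega|)$. Resampling the choices for an index changes it by at most $1$. By the Efron--Stein inequality, its variance is $O(J|\Omega|^2+|U|)=o(|U|^2)$. Since $0.08>1/15$, the claim follows from Chebyshev's inequality.
\end{proof}

\subsection{Indistinguishability}

\begin{lem}\label{lem:indist}
For every deterministic adaptive algorithm that makes at most $q=MR^{-n/2}$ queries, the transcripts under $\cD_Y$ and $\cD_N$ are at total variation distance $o(1)$.
\end{lem}

We assume that no query is repeated. A \emph{hit} occurs if the algorithm queries an index $j$ and a point $(\omega,w)$, in either order, such that for $i=i_j$,
\[
\omega\in L(a_i,\ell_j),\qquad\omega\text{ is in the shell of }a_i,\qquad w=\phi_i(\omega).
\]
Fix the cells, all the pairs $(i_j,\ell_j)$, and a transcript without a hit. The answers to its set queries depend on some of the bits $\beta_{i,\ell}$. The answers to its point queries depend on some of the bits $\beta'_{i,\ell}$. No pair $(i,\ell)$ is used in both ways, since a site lies on the flat of its own label. So the transcript has the same probability under all three distributions. It therefore suffices to show that \emph{a hit has probability $o(1)$ under $\cD_0$}.

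From now on we work under $\cD_0$, and we fix the bits $\beta$. We give the algorithm more informative answers.
\begin{itemize}
\item A point query returns the list of all cells that cover the point.
\item A set query $j$ returns $i=i_j$, the label $\ell_j=(\nu,o)$, and the values $\ip{\nu,a_i}$ and $\chi(a_i)$. These determine the flat $L(a_i,\ell_j)$, which we call a \emph{revealed flat} of cell $i$. The query also returns $\phi_i$ on this flat.
\end{itemize}
The new answers determine the original ones. A \emph{history} is a sequence of queries together with their new answers.

A site is \emph{exposed} in cell $i$ if it lies on a revealed flat of $i$, or is the site of a point reported as covered by $i$. The history determines $\phi_i$ at all exposed sites. An \emph{exposure} of cell $i$ is either a set query with $i_j=i$, or a query to a point covered by $i$ whose site was not yet exposed in $i$. A history is \emph{regular} if it satisfies the following conditions.
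\begin{enumerate}
\item[(R1)] Every cell has at most $t$ exposures.
\item[(R2)] If $(\omega,w)$ has been queried, $\omega$ is on a revealed flat of cell $i$, and $w=\phi_i(\omega)$, then the point was reported as covered by $i$.
\item[(R3)] For each $(\omega,w)\in U$, at most $2^n$ cells $i$ have $\omega$ exposed and $\phi_i(\omega)=w$.
\end{enumerate}
Put $\eta=R^{-(k+68t)n}$. Note that $1/J\le\eta\le1/M$.

\begin{clm}\label{clm:posterior}
Condition on a regular history of at most $q$ queries, and fix a cell $i$. For every $a_0\in\Z^m$, every $w\in\cO$, and every site $\omega$ not exposed in $i$,
\[
\Pr[a_i=a_0]\le2^{O(n)}/M\qquad\text{and}\qquad\Pr[\phi_i(\omega)=w]\le2^{O(n)}\eta.
\]
\end{clm}

\begin{proof}
Let $\lambda$ be the original distribution of a cell $(a,\phi)$, conditioned only on the revealed values of $\ip{\nu,a}$ and $\chi(a)$ for cell $i$, and on the values of $\phi$ at the sites exposed in $i$. Under $\lambda$, the centre and the polynomial are independent. We first prove the two bounds for $\lambda$, and then compare $\lambda$ with the true conditional distribution.

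\emph{The centre.} At most $t$ vectors $\nu$ have been revealed. The map that sends $y\in[R]^m$ to $\chi(y)$ and these inner products $\ip{\nu,y}$ takes $2^{O(n)}$ values. Taking differences in its largest fibre, we find $2^{-O(n)}M$ vectors $u$ in its kernel with $\|u\|\le R$. If $a_0$ satisfies the conditions, then so does each $a_0+u$, and its probability is at least $2^{-m}$ times that of $a_0$. Hence $\lambda(a=a_0)\le2^{O(n)}/M$.

\emph{The polynomial.} The exposed sites form a union of at most $t$ sets, each a non-empty flat or a single site. For each of these sets, choose an affine form over $\cO$ that vanishes on the set but not at $\omega$. For a flat, use its equation. For a site, use a variable in which it differs from $\omega$, minus its value there. By~\eqref{eq:N}, all coefficients of these forms have norm at most $2R^{15}$.

Let $\Delta$ be the product of the forms. It has degree at most $t$, and its coefficients have norm at most $((k+2)\cdot2n\cdot2R^{15})^t\le R^{24t}$. For each of the $1/\eta$ elements $r\in[R^{k+68t}]^n$, the coefficients of $r\Delta$ have norm at most $2nR^{k+92t}\le R^{k+101t}$. Adding $r\Delta$ to $\phi$ preserves its values at the exposed sites. By (P3), it changes the probability of $\phi$ by a factor of at most $2^{O(n)}$. It also changes $\phi(\omega)$ by $r\Delta(\omega)$, and these changes are distinct because $\Delta(\omega)\ne0$. Hence $\lambda(\phi(\omega)=w)\le2^{O(n)}\eta$.

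\emph{The comparison.} Given all the cells, the pairs $(i_j,\ell_j)$ are independent. So are the events that a given cell covers a given point, because distinct points of a graph never use the same bit $\beta'$. The probability of the history therefore factors over the cells. It follows that the conditional distribution of cell $i$ has density, with respect to $\lambda$, proportional to
\[
\prod_{j}\pi_a(\ell_j)\cdot\prod_x\tau_x(a,\phi).
\]
Here $j$ ranges over the set queries with $i_j=i$, and $x$ ranges over the queried points. The factor $\tau_x\le1$ is the probability, given $(a,\phi)$, that cell $i$ covers or fails to cover $x$ as reported.

By~\eqref{eq:pi} and (R1), the first product varies by a factor of at most $2^{O(n)}$. For the second, consider a queried point $x=(\omega',w')$ with $\omega'=(y,h)$. On the support of $\lambda$, there are four cases.
\begin{enumerate}
\item The site $\omega'$ is not exposed. Then $x$ was reported as not covered, and $\tau_x=1$ unless $\phi(\omega')=w'$.
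\item The site is exposed and $\phi(\omega')\ne w'$. Then $\tau_x=1$.
\item The site is on a revealed flat with label $(\nu,o)$, and $\phi(\omega')=w'$. By (R2), $x$ was reported as covered. So $\tau_x=1$ unless $\omega'$ is in the shell of $a$. By Lemma~\ref{lem:tangent}, that requires $y-a-\nu$ to be short, which holds for at most $2^n$ values of $a$.
\item The site is exposed but on no revealed flat, and $\phi(\omega')=w'$. Then the query to $x$ was an exposure, and $\tau_x\ge1/2$. There are at most $t$ such points.
\end{enumerate}
The exceptions in cases 1 and 3 have total $\lambda$-measure at most $q\cdot2^{O(n)}/M=o(1)$. Outside them, the second product is at least $2^{-t}$, and it is at most $1$ everywhere. So the normalised density is at most $2^{O(n)}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:indist}]
Let $E$ be the event that some point of $U$ lies on the graphs of more than $2^n$ cells. By (P1), $\Pr[E]\le|U|(J/|F|)^{2^n}=o(1)$.

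Stop the algorithm as soon as a hit occurs or the history ceases to be regular. A failure of (R2) implies a hit, and a failure of (R3) implies $E$. So it is enough to bound the following three events.

\emph{Condition (R1) fails.} From a regular history, the next query is an exposure of cell $i$ with probability at most $2^{O(n)}\eta$. For a set query the probability is $1/J$, and for a point query we use Claim~\ref{clm:posterior}. Take a union bound over the cell and the times of its $t+1$ exposures. The probability is at most
\[
J\,(2^{O(n)}q\eta)^{t+1}\le2^{O(n)}R^{(t^2+135t-(t+1)(68t+1/2))n}\le2^{O(n)}R^{-n}=o(1).
\]

\emph{A point query creates a hit.} Suppose that $(\omega,w)$, with $\omega=(y,h)$, is queried from a regular history. By (R1) and (R3), at most $t2^n$ revealed flats contain $\omega$ and belong to a cell $i$ with $\phi_i(\omega)=w$. For each of them, Lemma~\ref{lem:tangent} shows that a hit confines $a_i$ to $2^n$ values determined by the history. By Claim~\ref{clm:posterior}, the query creates a hit with probability at most $2^{O(n)}/M$. Over all queries, the probability is at most $q2^{O(n)}/M=o(1)$.

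\emph{A set query creates a hit, and $E$ does not occur.} Condition on the history and on all the cells, and assume that $E$ fails. There are at most $q2^n$ pairs consisting of a queried point and a cell whose graph contains it. For the new query $j$ to create a hit with one such pair, $i_j$ must be that cell. By Lemma~\ref{lem:tangent}, the first component of $\ell_j$ must also take one of $2^n$ given values. By~\eqref{eq:pi} and $q\le J$, the query creates a hit with probability at most $q2^n\cdot J^{-1}\cdot2^n\cdot3/M\le2^{O(n)}/M$. Over all queries, this is again $o(1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

By Claims~\ref{clm:yes} and~\ref{clm:no}, Lemma~\ref{lem:indist} and Yao's principle, the covering problem for $\cH$ requires more than $R^{(t^2-1/2)n}$ queries. It remains to realise $\cH$.

Since $\cO\subset\R$, we can view a point $((y,h),w)\in U$ as the real vector
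\[
(y_1,\dots,y_k,h,\chi(y),w)\in\R^{k+3}.
\]
By~\eqref{eq:H}, each non-empty $H\in\cH$ is cut out of $U$ by two affine equations and one equation of degree at most $t$.

\medskip\noindent\textsc{Dimension six.}
Let $t=1$. Then $U\subset\R^4$, and the three equations are affine and independent. So every non-empty $H\in\cH$ is the intersection of $U$ with a line. Apply a generic linear map $\R^4\to\R^2$. The images $(x_1,x_2)$ of the points of $U$ have distinct first coordinates, and non-collinear triples stay non-collinear.

Let $Y$ consist of the points $(x_1,x_2,x_1^2,x_1x_2)$, and let $\Phi=x_2^2$. Each of the polynomials
\[
(x_2-c_1x_1-c_2)^2,\qquad(x_1-c_1)^2+(x_2-c_2)^2,\qquad x_2^2+1
\]
is $\Phi$ minus an affine function on $\R^4$. They handle, respectively, the sets in $\cH$ with at least two points, the singletons, and the empty set. This is a realisation with $e=4$ and $T=1$. Lemma~\ref{lem:reduction} gives a domain in $\R^6$ that is hard for all $\eps\le1/255$.

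\medskip\noindent\textsc{General $t$.}
Let $e=\binom{k+4+2t}{2t}-1=t^{O(t)}$ be the number of non-constant monomials of degree at most $2t$ in $k+4$ variables. Let $Y\subset\R^e$ be the image of $U\times[e]\subset\R^{k+4}$ under these monomials. Let $\pr$ be the map to the first factor, and let $\Phi=0$.

Every singleton of $U\times[e]$, and every set $H\times[e]$, is cut out by polynomials of degree at most $t$. The negated sum of their squares is an affine function on $\R^e$, and it serves as $\xi_A$. This is a realisation with $T=e$. Lemma~\ref{lem:reduction} gives a domain in $\R^{e+2}$ that is hard for all $\eps\le1/75$.

\medskip
In both cases, the domain has at most $N_R=5eR^{(2t^2+150t)n}$ points. Given $N$, take the largest $R$ with $N_R\le N$. Since $\log N_{R+1}/\log N_R\to1$, we obtain
\[
Q_{e+2}(N,\eps)\ge N^{\alpha_t-o(1)},\qquad\text{where}\quad\alpha_t=\frac{t^2-1/2}{2t^2+150t}.
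\]
Finally, $\alpha_1=1/304>1/400$, and $\alpha_t>1/2-38/t$ for every $t$. This proves both parts of the theorem.\qed

\end{document}
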